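# Connectivity and knots in polarized proof-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Donna, Guerrieri and Tortora de Falco proved that the connectivity property $\mathsf{ACC}_{\sharp w}$ characterizes sequentiality for polarized proof-structures whose output pars occur only at the bottom. We give a geometric criterion, without jumps, for all polarized proof-structures of multiplicative exponential linear logic. We deduce that $\mathsf{ACC}_{\sharp w}$ suffices whenever no output par is discarded, and we determine exactly the polarized fragments for which it is a correctness criterion. The general criterion can be checked in quadratic time, up to logarithmic factors. Sequentiality is P-complete, even for cut-free intuitionistic multiplicative proof-structures that satisfy $\mathsf{ACC}_{\sharp w}$.

## 1 Introduction

A proof-structure of linear logic [10] is a graph assembled from inference rules, with no record of their order. A *correctness criterion* recognizes the *sequential* ones, which come from sequent calculus proofs. In the multiplicative fragment without units, these are the structures whose switching graphs are all trees [4]. The rules for $\bot$ and weakening break connectivity. What remains is the property $\mathsf{ACC}_{\sharp w}$: every switching graph is acyclic and has $w+1$ connected components, where $w$ counts the $\bot$ and weakening nodes. This is necessary but not sufficient [8], and sequentiality is NP-hard in general [16].

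Di Donna and Tortora de Falco [6] showed that $\mathsf{ACC}_{\sharp w}$ suffices under a restriction on the premises of tensors. With Guerrieri [5], they then studied *polarized* proof-structures, whose arcs are labelled as inputs and outputs. This setting covers both the intuitionistic and the classical polarization. Their main theorem [5, Theorem 21] concerns $⅋_o$-*terminal* structures, in which an output par can only be followed by further output pars. For these, $\mathsf{ACC}_{\sharp w}$ is equivalent to sequentiality and can be checked in linear time. Read on $\lambda$-terms, the hypothesis forbids passing an abstraction as an argument unless it is enclosed in a box.

Our first contribution removes that hypothesis. We identify two obstructions, a *captured root* and a *knot*, whose absence characterizes sequentiality (Theorem 12). This gives a criterion for every polarized fragment, with exponentials and arbitrary cuts.

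Our second contribution determines the reach of connectivity. The property $\mathsf{ACC}_{\sharp w}$ suffices as soon as every output par has a directed path to the root, and it can still be checked in linear time (Theorem 15). For fragments, this hypothesis is optimal. A polarized fragment admits $\mathsf{ACC}_{\sharp w}$ as a criterion exactly when its types force the hypothesis, and we give a syntactic test for this (Theorem 18).

Our third contribution concerns complexity. The general criterion takes time $O((w+1)\,n\log^3 n)$ on structures of size $n$ (Theorem 20), and sequentiality is P-complete (Theorem 21). The Danos–Regnier criterion is in NL [14], so the general case has no equally simple criterion unless NL = P. We do not obtain linear time in the general case.

The closest other work is by Acclavio, Heijltjes and Hughes [1, Section 5]. They present a polynomial-time criterion for jump-free nets of intuitionistic multiplicative linear logic with unit, by weakening the conditions of Lamarche [15]. We therefore do not claim polynomiality for that fragment as new. Our proofs are independent of theirs, and we have not compared the two criteria in detail. Our lower bound applies to any criterion that is sound and complete for that fragment.

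Several ideas come from elsewhere. Our schedules express Lamarche's scope condition without choosing jumps. Building a nesting greedily from the outside is familiar from tree constraints [2, 3]. Repeated deletion of bridges is used for matchings and proof-nets in [9, 17].

**Outline.** Section 2 fixes the definitions. Section 3 proves the criterion and derives the sufficiency of connectivity. Section 4 classifies fragments, and Section 5 treats complexity. The appendix contains the proof of Proposition 9.

## 2 Geometric preliminaries

Paths, cycles and connectivity are undirected unless stated otherwise. A node *reaches* another if a directed path leads from the first to the second. A *bridge* is an arc that lies on no cycle. Definitions 1–3 follow [5].

**Definition 1.** A *polarized ground-structure* $G$ is a finite directed multigraph with arcs labelled $i$ (input) or $o$ (output). The incoming arcs of a node are its *premises* and the outgoing arcs are its *conclusions*. The nodes are of the following kinds.

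| node | premises | conclusions |
|---|---|---|
| ax | none | $i,o$ |
| cut | $i,o$ | none |
| $1$ | none | $o$ |
| $\bot$ | none | $i$ |
| $\otimes_o$ | $o,o$ | $o$ |
| $\otimes_i$ | $i,o$ | $i$ |
| $⅋_o$ | $i,o$ | $o$ |
| $⅋_i$ | $i,i$ | $i$ |
| $!$ | none | one $o$, any number of $i$ |
| $?d$ | $i$ (intuitionistic) or $o$ (classical) | $i$ |
| $?$ | any number of $i$ | $i$ |
| $\bullet$ | $i$ (input) or $o$ (output) | none |

A $?$ node without premises is a *weakening*. The *conclusions of $G$* are the premises of its $\bullet$ nodes. A node other than $\bullet$ is *terminal* if all its conclusions are conclusions of $G$. A *root* is an output $\bullet$ node or a classical $?d$ node.

A *polarized proof-structure* $R$ is a polarized ground-structure together with a box for each $!$ node. A box is a polarized proof-structure of smaller depth, with as many conclusions as the node. We say that $R$ has a property if its ground-structure and, recursively, all its boxes have it.

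**Definition 2.** *Sequential* ground-structures are generated by three rules.

- A single ax, $1$ or $!$ node, with its $\bullet$ nodes, is sequential.
- To a sequential $G_1$ one may add a terminal $\bot$, ⅋, $?d$ or $?$ node whose premises are conclusions of $G_1$.
- Disjoint sequential $G_1,G_2$ may be joined by a terminal cut or $\otimes$ node that takes one conclusion of each as a premise.

**Definition 3.** A *switching graph* of $G$ is obtained by erasing all premises but one of each ⅋ node and of each $?$ node that has premises. We write $G\models\mathsf{AC}$ if all switching graphs are acyclic. We write $G\models\mathsf{ACC}_{\sharp w}$ if, in addition, each has $w+1$ components, where $w$ is the number of $\bot$ and weakening nodes.

**Definition 4.** Let $\Lambda$ be the set of $⅋_o$ nodes of $G$. The *flow graph* $D$ of $G$ is built as follows. Reverse every input arc. Then, for each $p\in\Lambda$, subdivide the input premise of $p$ by a new node $p^\circ$, its *binder*, and direct both halves away from $p^\circ$. We denote by $e_p$ the conclusion of $p$, which is the only arc of $D$ leaving $p$.

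We write $G\models\mathsf{ACC}_{i/o}$ if $D$ has no directed cycle and $G$ has exactly one root.

Binders are sources of $D$, and deleting them gives the $i/o$ graph of [5]. The sinks of $D$ are the roots, the $\bot$ nodes and the weakenings. Only binders, $⅋_i$ nodes and $?$ nodes can have several outgoing arcs.

**Proposition 5** ([5, Propositions 10 and 15, Lemma 16]). *If $G$ is sequential, then $G\models\mathsf{ACC}_{\sharp w}$. If $G\models\mathsf{AC}$, then $D$ has no directed cycle, and $G\models\mathsf{ACC}_{\sharp w}$ if and only if $G$ has exactly one root.*

## 3 Pure polarized proof-structures

A $⅋_o$ node plays the role of an abstraction, and sequentializing amounts to finding nested scopes for these abstractions. We first describe when a node is forced into such a scope.

**Definition 6.** For $B\subseteq\Lambda$, let $D[B]$ be the subgraph of $D$ induced by the nodes reached by the binders $p^\circ$ with $p\in B$.

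- $B$ *captures* a node $v$ if $B\neq\varnothing$ and, for every $p\in B$, the nodes $p$ and $v$ are connected in $D[B]-e_p$.
- $v$ is *free in* $B$ if no subset of $B$ captures $v$.
- $B$ is a *knot* if $B\ne\varnothing$ and no sink of $D[B]$ is free in $B$.

We write $G\models\mathsf{KF}$ if $G\models\mathsf{ACC}_{i/o}$, the root is free in $\Lambda$, and there is no knot.

In particular, $\{p\}$ captures every node that $p^\circ$ reaches without using $e_p$.

**Example 7.** Write $A\multimap B$ for $A^\perp ⅋ B$, and read a hypothesis $A$ as an input conclusion $A^\perp$. Each sequent below has a unique cut-free proof-structure with atomic axioms, and that structure satisfies $\mathsf{ACC}_{\sharp w}$.

1. In $(X\multimap1)\multimap1\vdash X$, the only $⅋_o$ node captures the root.
2. In $X\multimap((Y\multimap1)\multimap1),\ (X\multimap Y)\multimap1\vdash1$, the root is free, but the two $⅋_o$ nodes form a knot. Each of the two $\bot$ nodes is captured by one of them.
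3. In $(X\otimes Z)\multimap1,\ (Y\otimes W)\multimap1,\ ((X\otimes Y)\multimap1)\multimap1\vdash(Z\multimap1)\otimes(W\multimap1)$, the three $⅋_o$ nodes together capture the root, although no proper subset does.

**Definition 8.** Given a topological order of $D$ and $p\in\Lambda$, let $I_p$ be the interval from $p^\circ$ to $p$, ends included. The order *respects* $p$ if $e_p$ is the only arc from $I_p$ to its complement. A *schedule* is a topological order that respects every $p\in\Lambda$ and in which no root belongs to an interval $I_p$.

**Proposition 9.** *$G$ is sequential if and only if it has exactly one root and admits a schedule.*

The proof, by induction on $G$, is in the appendix. To construct schedules, we need an element of $\Lambda$ whose scope can be closed first.

**Lemma 10 (Splitting).** *Suppose that $D[B]$ is connected and that one of its nodes $u$ is free in $B$. Then there is $p\in B$ such that:*

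1. *$e_p$ is a bridge of $D[B]$, and the side $K_p$ that contains $p$ does not contain $u$;*
2. *$p$ is free in $(B\cap K_p)\setminus\{p\}$.*

*Proof.* Let $M$ be the set of $p\in B$ that satisfy (1). It is non-empty because $B$ does not capture $u$. Suppose that each $p\in M$ is captured by some $A_p\subseteq(B\cap K_p)\setminus\{p\}$.

The sets $K_p$ are sides of bridges facing away from $u$, so any two are nested or disjoint. Let $M_0\subseteq M$ index the maximal ones. Let $C$ be what remains of $D[B]$ after these maximal sides are deleted. Then $C$ is connected, and it contains $u$ and the head of $e_p$ for every $p\in M_0$. Put
$$A=(B\cap C)\cup\bigcup_{p\in M_0}A_p .$$
We show that the non-empty set $A\subseteq B$ captures $u$, which is a contradiction.

Each $p\in M_0$ belongs to $D[A_p]$, hence to $D[A]$. Every node of $C$ is reached by some $q^\circ$ with $q\in B$. Either $q\in B\cap C$, or $q$ and $q^\circ$ lie in some $K_p$ with $p\in M_0$ and the path goes through $p$. Thus $C\subseteq D[A]$.

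Let $q\in B\cap C$. Then $q\notin M$, so a path joins $q$ to $u$ in $D[B]-e_q$. This path stays in $C$, since it cannot cross a bridge twice.

Let $q\in A_p$ with $p\in M_0$. Then $q$ is connected to $p$ in $D[A_p]-e_q$. From $p$, continue through $e_p$ and then inside $C$ to $u$. This continuation avoids $e_q$, because $q\in K_p\setminus\{p\}$. ∎

**Lemma 11.** *Suppose that $D$ has no directed cycle and that there is no knot. If $v$ is free in $B$, then some topological order of $D$ respects every $q\in B$ and has $v\notin I_q$ for every $q\in B$.*

*Proof.* We use induction on the size of $B$. The case $B=\varnothing$ is trivial.

Otherwise, choose a component of $D[B]$. It has the form $D[B']$ with $\varnothing\ne B'\subseteq B$. If it contains $v$, let $u=v$. If not, let $u$ be one of its sinks that is free in $B'$, which exists because $B'$ is not a knot. Apply Lemma 10 to $B'$ and $u$, obtaining $p$ and $K=K_p$. In both cases $v\notin K$.

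The induction hypothesis gives an order $<_1$ for the set $(B\cap K)\setminus\{p\}$ and the node $p$. It also gives an order $<_2$ for the set $B\setminus K$ and the node $v$. List the nodes of $D$ in three groups:

1. the nodes outside $D[B]$, in any topological order;
2. $p^\circ$, then $K\setminus\{p^\circ,p\}$ in the order $<_1$, then $p$;
3. the nodes of $D[B]\setminus K$ in the order $<_2$.

No arc leaves $D[B]$, and $e_p$ is the only arc of $D[B]$ with exactly one end in $K$. Moreover, $p^\circ$ is a source and $p$ has no successor in $K$. So the list is a topological order, and it respects $p$, with $I_p=K$.

For $q\in(B\cap K)\setminus\{p\}$, the old interval of $q$ omits $p$. The new interval is its intersection with $K\setminus\{p^\circ,p\}$. An arc other than $e_q$ that starts in the new interval ends in the old interval and in $K\setminus\{p^\circ\}$. Hence $q$ is respected.

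For $q\in B\setminus K$, the new interval is the intersection of the old one with the third group. No arc leaves that group, so $q$ is respected. Finally, $v$ lies neither in $K$ nor in any of these last intervals. ∎

**Theorem 12.** *A polarized proof-structure $R$ is sequential if and only if $R\models\mathsf{KF}$.*

*Proof.* It suffices to consider a ground-structure $G$. If $G\models\mathsf{KF}$, then Lemma 11, applied to $\Lambda$ and the root, gives a schedule. So $G$ is sequential by Proposition 9.

Conversely, let $G$ be sequential and fix a schedule. Its existence, with the uniqueness of the root, gives $G\models\mathsf{ACC}_{i/o}$.

Suppose that $A$ captures $v$, and let $p\in A$ have the earliest binder. No node of $D[A]$ precedes $p^\circ$. Hence an arc of $D[A]$ with exactly one end in $I_p$ must leave $I_p$, and so it is $e_p$. It follows that $v\in I_p$.

The root lies in no interval, so it is free in $\Lambda$. For non-empty $B$, the last node of $D[B]$ is a sink. It lies in no $I_p$ with $p\in B$, since the head of $e_p$ comes after $I_p$. So it is free in $B$, and $B$ is not a knot. ∎

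### When connectivity suffices

**Definition 13.** $G$ is *anchored* if every $⅋_o$ node reaches a root in $D$.

We use Yeo's theorem [18]: a non-empty edge-coloured graph with no properly coloured cycle has a vertex $z$ such that each component left by deleting $z$ is joined to $z$ by edges of at most one colour. Its use in sequentialization is developed in [7].

**Lemma 14.** *If $G\models\mathsf{AC}$ and $\varnothing\neq B\subseteq\Lambda$, then $e_p$ is a bridge of $D[B]$ for some $p\in B$.*

*Proof.* Suppose not. Let $H$ be the subgraph of $G$ obtained from $D[B]$ by undoing the subdivisions, with its input arcs still reversed. Every node of $H$ outside $B$ has an incoming arc in $H$. The input premise of $q\in\Lambda$ lies in $H$ only if $q\in B$.

The bridges of $H$ form a forest on its 2-edge-connected components. So one such component $C$ is entered by no bridge. It contains every arc of $H$ that enters one of its nodes, and it contains $e_p$ for every $p\in B\cap C$. In particular, $C$ has at least one arc.

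Subdivide every arc of $C$. At each ⅋ or $?$ node, give the incident halves of its premises one common colour, specific to that node. Give every other edge a colour of its own. A properly coloured cycle would give a cycle in a switching graph, so Yeo's theorem provides a vertex $z$.

Since there is no bridge, each edge at $z$ shares its colour with another edge at $z$. Thus $z$ is a ⅋ or $?$ node with at least two premises in $C$, and its conclusion is not in $C$.

If $z\in\Lambda$, its input premise lies in $H$. Then $z\in B$ and $e_z\in C$, a contradiction. Otherwise, the only arc that can enter $z$ in $H$ is its conclusion. That arc lies in $H$ and hence in $C$, again a contradiction. ∎

**Theorem 15.** *An anchored polarized proof-structure is sequential if and only if it satisfies $\mathsf{ACC}_{\sharp w}$. This can be checked in linear time.*

*Proof.* Necessity is Proposition 5. Let $G\models\mathsf{ACC}_{\sharp w}$ be anchored. Then $G\models\mathsf{ACC}_{i/o}$, with a unique root $r$.

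Suppose that $B$ captures $r$. For every $p\in B$, both ends of $e_p$ are connected to $r$ in $D[B]-e_p$: the tail by capture, and the head by anchoring. This contradicts Lemma 14. So $r$ is free in $\Lambda$. Since $r$ is a sink of $D[B]$ for every non-empty $B$, there is no knot, and Theorem 12 applies.

By Proposition 5, it remains to count the roots and test $\mathsf{AC}$. Nguyễn [17] decides $\mathsf{AC}$ in linear time for directed acyclic structures made of axioms, tensors and pars. To reduce to that case, first reject if $G$ has a directed cycle. Treat cuts as tensors, unary nodes as wires, and $1$, $\bot$ and weakening nodes as axioms. Replace the remaining $?$ nodes by trees of pars, and the $!$ nodes by axioms joined by a tree of tensors. ∎

**Remark 16.** This argument also recovers [5, Theorem 21]. If $G$ is $⅋_o$-terminal and satisfies $\mathsf{ACC}_{i/o}$, its $⅋_o$ nodes form a single chain ending at the root, so $G$ is anchored. For the last element $p$ of a set $B$ on that chain, $e_p$ is a bridge of $D[B]$. This observation replaces Lemma 14.

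## 4 The typed setting

Choose a polarity for each atom, opposite to that of its negation. The *output* and *input* formulae are
$$\begin{aligned}
O&::=X\mid 1\mid O\otimes O\mid O ⅋ I\mid I ⅋ O\mid\ !O\mid\ !I,\\
I&::=X^\perp\mid\bot\mid I ⅋ I\mid I\otimes O\mid O\otimes I\mid\ ?I\mid\ ?O .
\end{aligned}$$
A *polarized fragment* $\mathcal F$ is a set of such formulae closed under subformulae and negation. Examples are intuitionistic MELL, the classical polarized fragment, and the fragment VMELL of [5] with atom polarities fixed.

Proof-structures are typed as usual, with axioms on arbitrary formulae. Their types polarize them, and the sequential ones are exactly those that come from sequent calculus proofs [5, Remark 28]. By Theorem 12, $\mathsf{KF}$ is a correctness criterion for every polarized fragment.

To decide when connectivity alone is enough, fix a set $\mathcal C\subseteq\mathcal F$ closed under negation. An *$(\mathcal F,\mathcal C)$-structure* is a proof-structure with types in $\mathcal F$ and cut formulae in $\mathcal C$. The cut-free case is $\mathcal C=\varnothing$.

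**Definition 17.** The *erasable* formulae form the least subset $E\subseteq\mathcal F$ closed under the following rules, in which all formulae belong to $\mathcal F$.

1. $\bot\in E$ and $?A\in E$.
2. If $I,I'\in E$, then $I ⅋ I'\in E$.
3. If $I\in E$ and $T\in\mathcal F$ is $I\otimes O$ or $O\otimes I$, then $T\in E$ and $O\in E$.
4. If $O\otimes O'\in E$, then $O,O'\in E$.
5. If $O\in E$, then $O^\perp\in E$.
6. If $O\in\mathcal C$ and $O^\perp\in E$, then $O\in E$.

**Theorem 18.** *The following are equivalent.*

- *(a) Every $(\mathcal F,\mathcal C)$-structure satisfying $\mathsf{ACC}_{\sharp w}$ is sequential.*
- *(b) Every $(\mathcal F,\mathcal C)$-structure satisfying $\mathsf{ACC}_{\sharp w}$ is anchored.*
- *(c) No output formula with main connective ⅋ is erasable.*

*Proof.* Theorem 15 shows that (b) implies (a).

*(c) implies (b).* Suppose that a ground-structure satisfies $\mathsf{ACC}_{\sharp w}$ and is not anchored. In a topological order of $D$, take the last $p\in\Lambda$ that reaches no root. Then $p$ reaches no other element of $\Lambda$ either.

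We show, by backward induction along the order, that every arc $a$ on a directed path from $p$ has an erasable type. Let $n$ be the head of $a$ in $D$.

- If $a$ is input, it is a conclusion of $n$. Use rule 1 if $n$ is a $\bot$, $?$, $?d$ or $!$ node. Use rules 2, 3 and 5 if $n$ is a $⅋_i$, $\otimes_i$ or ax node, respectively.
- If $a$ is output, it is a premise of $n$. Then $n$ is a $\otimes_i$, $\otimes_o$ or cut node, and rules 3, 4 and 6 apply, respectively.

So the type of $e_p$ is erasable, and (c) fails.

*(a) implies (c).* For each $A\in E$ we build an *eraser*. This is a tree of nodes, with no root and no $!$ node, that has one dangling arc of type $A$, directed into the tree in the flow graph. To *supply* an output premise means to take it from a new axiom whose other conclusion ends in an input $\bullet$ node. The construction follows the derivation of $A\in E$.

1. Use a $\bot$ node or a weakening.
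2. Join erasers of $I$ and $I'$ by a $⅋_i$ node.
3. Make the dangling arc of an eraser of $I$ the input premise of a $\otimes_i$ node. To erase $T$, supply the output premise. To erase $O$, end the conclusion in a $\bullet$ node.
4. Make the dangling arc of an eraser of $O\otimes O'$ the conclusion of a $\otimes_o$ node, and supply one premise.
5. Attach an axiom to an eraser of $O$.
6. Attach a cut to an eraser of $O^\perp$.

Now suppose that $I ⅋ O$ or $O ⅋ I$ is erasable. Make the dangling arc of its eraser the conclusion of a $⅋_o$ node $p$, and supply the output premise of $p$. Take the input premise of $p$ from an axiom whose other conclusion ends in an output $\bullet$ node.

The result is a tree with exactly one root, so it satisfies $\mathsf{ACC}_{\sharp w}$ by Proposition 5. But $\{p\}$ captures the root, so it is not sequential. ∎

**Remark 19.** An erasable output formula is an immediate subformula of a tensor or belongs to $\mathcal C$. In VMELL, no output ⅋-formula is an immediate subformula of a tensor. So (c) holds for VMELL when cuts on multiplicative formulae are excluded, in agreement with [5, Corollary 35].

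For a new example, take the cut-free fragment generated by $X\multimap1$ and $(Y\multimap Y)\multimap Y$, with $X,Y$ output atoms. It has both a $\bot$ and an output par directly under tensors. If $X\ne Y$, its erasable formulae are $\bot$, $X\otimes\bot$, $X$ and $X^\perp$, so $\mathsf{ACC}_{\sharp w}$ is a criterion. If $X=Y$, then $Y\multimap Y$ is erasable, and it is not.

## 5 The complexity of sequentiality

We use two deterministic data structures for graphs of size $n$ under edge insertions and deletions. One answers connectivity queries [12]. The other returns a bridge in the component of a given vertex, or reports that there is none [13]. Each operation takes amortized time $O(\log^3 n)$.

**Theorem 20.** *Sequentiality of a polarized proof-structure with $n$ nodes and arcs, and $w$ bottom and weakening nodes, can be decided in time $O((w+1)\,n\log^3 n)$.*

*Proof.* Treat each ground-structure separately, and first test $\mathsf{ACC}_{i/o}$ in linear time. We maintain a decreasing set $B$, initially $\Lambda$, that contains every knot. For each of the at most $w+1$ sinks $s$, we maintain a decreasing set $A_s\subseteq B$, initially $\Lambda$, that contains every subset of $B$ capturing $s$.

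*Testing freeness.* For $p\in A_s$, examine $e_p$ once, after it becomes a bridge of $D[A_s]$. If $p$ and $s$ are then disconnected in $D[A_s]-e_p$, delete $p$ from $A_s$. No subset of $A_s$ that captures $s$ can contain such a $p$.

When no examination is pending, $s$ is free in $B$ if and only if $s\notin D[A_s]$. The "if" direction follows from the invariant. For the converse, suppose that $s\in D[A_s]$, and let $A$ consist of the elements of $A_s$ in the component of $s$. That component is $D[A]$. For $p\in A$, either $e_p$ is not a bridge, or $s$ was on the side of $p$ when $e_p$ was examined. Deletions cannot move $s$ to the other side. So $A$ captures $s$.

*Searching for knots.* Reject if the root is not free in $\Lambda$. Then, while some sink $s$ of $D[B]$ is free in $B$, delete every $p$ whose binder reaches $s$ from $B$ and from all sets $A_{s'}$, and resume the examinations. No knot contained in $B$ contains such a $p$, since $s$ would be a free sink for that knot. When the loop stops, $B$ is either empty or a knot. Accept in the first case and reject in the second.

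*Cost.* Each sink triggers at most one iteration. To remove $p$ from $A_s$, delete $p^\circ$ from $D[A_s]$, and then repeatedly delete the nodes that lose their last incoming arc. Each arc is deleted at most once for each $s$.

To discover bridges, keep a copy of $D[A_s]$ from which the bridges already found are removed. This does not change the cycles. Query for a bridge initially at every node, and afterwards at both ends of every removed arc. To examine $e_p$, use a second copy: delete the arc, make one connectivity query, and reinsert it. This amounts to $O(n)$ operations per sink. ∎

**Theorem 21.** *Sequentiality of polarized proof-structures is P-complete under logarithmic-space reductions. It is P-hard already for cut-free structures of intuitionistic multiplicative linear logic that have atomic axioms, use a single atom, and satisfy $\mathsf{ACC}_{\sharp w}$.*

*Proof.* Membership in P is Theorem 20.

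*Gate systems.* A gate system consists of AND gates, each with a possibly empty list of inputs, and OR gates, each with two inputs. Inputs are other gates, and every cycle of the input relation must contain an OR gate. An AND gate may *fire* after all its inputs have fired. An OR gate may fire after one of its inputs has fired.

Deciding whether all gates fire is P-hard, by reduction from the monotone circuit value problem [11]. We may assume that the output $z$ of the circuit is an OR gate. Replace each true constant by an AND gate without inputs, and each false constant by an AND gate with input $z$. Before $z$ fires, only the true gates can fire. Once $z$ has fired, every gate can. So all gates fire exactly when the circuit evaluates to true.

*The proof-structure.* Let $X^k$ be the tensor of $k$ copies of $X$, with $X^0=1$. Let $N$ be the number of gates. Let $d_g$ be one more than the number of uses of the gate $g$ as an input. Form a sequent with succedent $1$ and the hypotheses below. Each has the shape $A\multimap1$, that is, it is an input conclusion $A\otimes\bot$. The last column names that $\bot$ node.

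| for | hypothesis | sink |
|---|---|---|
| the whole system | $X^N\multimap1$ | $h$ |
| each AND gate $g$ with $k$ inputs | $(X^k\otimes(X^{d_g}\multimap1))\multimap1$ | $s_g$ |
| each OR gate $g$ | $(X^{d_g}\multimap((X\multimap1)\otimes(X\multimap1)))\multimap1$ | $s_g$ |
| each OR gate $g$ and $j=1,2$ | $(X\otimes X)\multimap1$ | $t_g^j$ |

Let $p_g$ be the $⅋_o$ node with antecedent $X^{d_g}$. For an OR gate, let $q_g^1,q_g^2$ be the two other $⅋_o$ nodes. We say that $g$ *owns* these nodes. The axioms are placed as follows.

- One atom bound by $p_g$ is linked to $X^N$.
- For each use of $g$ as an input of an AND gate, one atom bound by $p_g$ is linked to the factor $X^k$ of that gate.
- For each use of $g$ as the $j$-th input of an OR gate $g'$, one atom bound by $p_g$ is linked to the first atom in the hypothesis of $t_{g'}^j$.
- The atom bound by $q_g^j$ is linked to the second atom in the hypothesis of $t_g^j$.

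This structure is computable in logarithmic space.

*It satisfies $\mathsf{ACC}_{\sharp w}$.* Without the axioms of the first three kinds, the graph is a forest. So a cycle in a switching graph must pass through an axiom bound by some $p_g$. It uses at most one premise of each par, so it descends from that axiom to $p_g$ and leaves through $e_{p_g}$.

If $g$ is an OR gate, this arc is a bridge, which is impossible. If $g$ is an AND gate, the cycle must continue to an axiom bound by $p_{g'}$, for an input $g'$ of $g$. Repeating the argument gives a cycle of AND gates, which is excluded. So $\mathsf{AC}$ holds, and there is exactly one root.

The root lies in a component without binders, so it is free. By Theorem 12, it remains to show that there is no knot if and only if all gates fire.

*Suppose that all gates fire.* Let $B\ne\varnothing$, and let $g$ be the first gate to fire among those that own an element of $B$. Then $s_g$ is a sink of $D[B]$. Suppose that $A\subseteq B$ captures $s_g$.

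If $g$ is an AND gate, its inputs own no element of $B$. So, for either kind of gate, $s_g$ lies on a pendant path of $D[A]$ that starts with $e_{p_g}$. Hence $p_g\notin A$. For an AND gate, this already gives $s_g\notin D[A]$, a contradiction.

For an OR gate, say that the first input fires before $g$. If $q_g^1\in A$, its component in $D[A]-e_{q_g^1}$ consists only of $q_g^1$, its binder and the path to $t_g^1$. So $q_g^1\notin A$. Now $s_g$ is attached to the rest of $D[A]$ only through $e_{q_g^2}$, so $q_g^2\notin A$. Again $s_g\notin D[A]$, a contradiction. Thus $s_g$ is free in $B$, and $B$ is not a knot.

*Suppose that some gates never fire.* Let $S$ be the set of these gates, and let $B$ be the set of nodes they own. Every AND gate in $S$ has an input in $S$, and every OR gate in $S$ has both inputs in $S$.

Consider a sink of $D[B]$ other than the $s_g$ of an OR gate. It is reached by some $p^\circ$, with $p\in B$, without using $e_p$. So it is captured by $\{p\}$.

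The remaining sinks are the $s_g$ with $g\in S$ an OR gate. Let $g_1,g_2\in S$ be the inputs of $g$, and put $A=\{q_g^1,q_g^2,p_{g_1},p_{g_2}\}$. In $D[A]$, the nodes
$$q_g^1,\quad t_g^1,\quad p_{g_1},\quad h,\quad p_{g_2},\quad t_g^2,\quad q_g^2$$
are connected, each to the next, without using any $e_p$ with $p\in A$. They are connected to $s_g$ through $e_{q_g^1}$ alone, and also through $e_{q_g^2}$ alone. So $A$ captures $s_g$. Hence $B$ is a knot. ∎

**Remark 22.** Unless NL = P, no conditions checkable in NL can be added to $\mathsf{ACC}_{\sharp w}$ to characterize sequentiality, even in the intuitionistic multiplicative fragment. This covers the usual conditions on directed paths and dominators. Since $\mathsf{AC}$ is in quasi-NC [17], it cannot be enough to test $\mathsf{AC}$ on an auxiliary structure computed in logarithmic space either, unless P ⊆ quasi-NC.

**Conclusions.** Knots and captured roots account for the whole gap between connectivity and sequentiality in the polarized setting. In a polarized fragment, that gap is present exactly when an output par can be erased. We leave two questions open: whether $\mathsf{KF}$ can be checked in linear or quasi-linear time, and which unpolarized fragments admit $\mathsf{ACC}_{\sharp w}$ as a criterion.

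## A Technical appendix: proof of Proposition 9

Input $\bullet$ nodes are sources of $D$, and an output $\bullet$ node is a sink. Moving the former to the beginning of a schedule and the latter to the end gives another schedule. We place them there whenever we construct one.

**From sequentiality to schedules.** A sequential ground-structure has exactly one root, by Proposition 5. We use induction on Definition 2. The base case is immediate.

Otherwise, let $n$ be the last node added. Let $\sigma_1$ and, if needed, $\sigma_2$ be schedules of $G_1$ and $G_2$, written without their $\bullet$ nodes. Take:

- $n\,\sigma_1$ if $n$ is a $\bot$, $⅋_i$, $?$ or intuitionistic $?d$ node;
- $\sigma_1\,n$ if $n$ is a classical $?d$ node;
- $n^\circ\,\sigma_1\,n$ if $n$ is a $⅋_o$ node;
- $\sigma_1\,\sigma_2\,n$ if $n$ is a $\otimes_o$ node;
- $\sigma_1\,n\,\sigma_2$ if $n$ is a cut or $\otimes_i$ node, where $G_1$ provides the output premise.

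In each case, the arcs redirected to $n$ end after their list $\sigma_j$, and the arcs redirected from $n$ or $n^\circ$ start before it. So the order is topological and the old intervals remain respected.

In the third case, the unique root of $G_1$ is the $\bullet$ node that is replaced by $n$. So $e_n$ is the only arc leaving $I_n$. In all cases, the root of $G$ lies in no interval.

**From schedules to sequentiality.** We use induction on the number of nodes other than $\bullet$. Fix a schedule.

If $q^\circ\in I_p$, then $q\in I_p$, because the arc from $q^\circ$ to $q$ is not $e_p$. So any two intervals are nested or disjoint. Call a node *outer* if it lies in no interval. Call *pieces* the outer nodes and the maximal intervals. The pieces partition $D$, and every arc between two pieces goes forward in the schedule. An arc that enters an outer node either comes from an outer node or is some $e_p$.

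*Case 1: $G$ has a terminal $\bot$, ⅋, $?d$ or $?$ node $n$.* Remove $n$ and its conclusion, and make its premises conclusions. The resulting structure $G_1$ has exactly one root.

The restricted order is a schedule of $G_1$. The only point to check is the arc into a new output $\bullet$ node, which appears when $n$ is a classical $?d$ or a $⅋_o$ node. In the first case, $n$ is the root. In the second, $e_n$ enters the root. Either way, $n$ lies in no interval $I_q$ with $q\ne n$. So moving the head of that arc to the end of the order does not change which of these intervals it leaves. By induction $G_1$ is sequential, and hence so is $G$.

From now on, suppose that Case 1 does not apply. We claim:

> $(*)$ If an outer node $v$ has an input conclusion that is not a conclusion of $G$, then an outer terminal cut or $\otimes$ node precedes $v$.

Let $u$ be the node that has this arc as a premise. In $D$, the arc enters $v$ from $u$, or from $u^\circ$ if $u\in\Lambda$. It is not an output arc, so its tail is outer and is therefore not a binder. Thus $u$ is an outer node that precedes $v$, and it is a cut, $\otimes_i$, $⅋_i$, $?d$ or $?$ node. If $u$ is terminal, it is a cut or $\otimes_i$ node, as required. Otherwise we repeat the argument with $u$. This proves $(*)$.

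*Case 2: some terminal cut or $\otimes$ node is outer.* Let $t$ be the first such node, and let $a$ be an output premise of $t$. By $(*)$, an outer $⅋_i$ or $?$ node before $t$ would be terminal, so there is none. Hence every piece before $t$ has at most one outgoing arc.

Let $K$ be the union of the pieces before $t$ from which following these outgoing arcs leads to $a$. No arc enters $K$, and $a$ is the only arc that leaves it. The root is a piece with no outgoing arc, so it is not in $K$.

Therefore $t$ joins two disjoint ground-structures. The first, $G_1$, consists of $K$ with $a$ as its output conclusion. The second, $G_2$, consists of the remaining nodes, without $t$ and the $\bullet$ node below it if there is one. The other premise of $t$ becomes a conclusion of $G_2$.

Each has exactly one root. The root of $G_2$ is its new $\bullet$ node if $t$ is a $\otimes_o$ node, and the old root otherwise. Since $t$ is outer, the restricted orders are schedules. By induction $G_1$ and $G_2$ are sequential, and hence so is $G$.

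*Case 3: no terminal cut or $\otimes$ node is outer.* By $(*)$, every input conclusion of an outer node is a conclusion of $G$. So no $\bot$, $⅋_i$, $?d$ or $?$ node is outer. In particular, the root is an output $\bullet$ node, and every other piece has exactly one outgoing arc. Following these arcs leads from any piece to the root.

Let $v$ be the predecessor of the root. It is not a $⅋_o$ node, since it would then be terminal, so it is outer. It is not a $\otimes_o$ node either, by the assumption of this case. So $v$ is an ax, $1$ or $!$ node, and its predecessors in $D$ are input $\bullet$ nodes. As every piece leads to the root, $G$ consists of $v$ and its $\bullet$ nodes. Hence $G$ is sequential. ∎
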